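\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\m}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Nonexistence of Metastable Vortices for Rotating Focusing Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the local minimizers of the energy of a planar two-component Bose gas with attractive interactions in the rotating trap $V(x)=|x|^2$. For all positive couplings and every velocity $0\le\Om\le\Om^*:=2$, each local minimizer is a constant vector times the positive radial ground state of a non-rotating gas, up to a magnetic translation when $\Om=\Om^*$. Thus every stationary state with a vortex is energetically unstable. The classification extends to any number of components and to homogeneous nonlinearities of degree $1<p\le3$. For these powers it also identifies all solutions of Morse index one of the planar nonlinear Schr\"odinger equation in a constant magnetic field of any strength. The proof tests the second variation with the derivatives of the quotient of two solutions.
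\end{abstract}

\tableofcontents

\section{Introduction}

The stationary states of a planar two-component Bose gas in an isotropic harmonic trap, rotating at the velocity $\Om$, solve the Gross--Pitaevskii system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+|x|^2u_1+i\Om\,x^\perp\cdot\nabla u_1=\mu u_1+a_1|u_1|^2u_1+\beta|u_2|^2u_1&\text{in }\R^2,\\
-\Delta u_2+|x|^2u_2+i\Om\,x^\perp\cdot\nabla u_2=\mu u_2+a_2|u_2|^2u_2+\beta|u_1|^2u_2&\text{in }\R^2.
\end{cases}
\end{equation}
Here $x^\perp=(-x_2,x_1)$ and $\mu\in\R$. We consider the focusing case $a_1,a_2,\beta>0$ and velocities $0\le\Om\le\Om^*:=2$, since the energy is unbounded below for $\Om>2$. Set
\[
A(x):=\tfrac\Om2x^\perp,\qquad \kappa:=1-\tfrac{\Om^2}4\in[0,1],\qquad
H:=-(\nabla-iA)^2+\kappa|x|^2=-\Delta+|x|^2+i\Om\,x^\perp\cdot\nabla .
\]
The operator $H$ is a convex combination of the harmonic oscillator ($\Om=0$) and the Landau operator ($\Om=2$). Hence $H\ge2$, and $He^{-|x|^2/2}=2e^{-|x|^2/2}$. Its form domain is
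\[
\h:=\big\{u\in L^2(\R^2,\C^k):\ (\nabla-iA)u\in L^2,\ \sqrt\kappa\,|x|u\in L^2\big\},
\]
where $k=2$ for \eqref{sys}. The solutions of \eqref{sys} of unit mass are the critical points of
\[
F(u):=\int\Big[|(\nabla-iA)u|^2+\kappa|x|^2|u|^2-\frac{a_1}2|u_1|^4-\frac{a_2}2|u_2|^4-\beta|u_1|^2|u_2|^2\Big]dx
\]
on $\m:=\{u\in\h:\int|u|^2dx=1\}$. Integrals without limits are over $\R^2$. When $\Om=2$, the functional $F$ is invariant under the magnetic translations
\[
(\tau_{x_0}u)(x):=e^{-iA(x_0)\cdot x}u(x+x_0),\qquad x_0\in\R^2 .
\]

Let $a^*:=\|w\|_2^2$, where $w$ is the positive radial solution of $-\Delta w+w=w^3$ in $\R^2$. Gao, Guo, Li and Luo \cite[Theorems 1.1 and 1.2]{GGLL} proved that, for $0<\Om<2$, ground states (global minimizers of $F$ on $\m$) exist if and only if
\begin{equation}\label{cuboid}
a_1,a_2<a^*\quad\text{and}\quad\beta<\beta^*:=a^*+\sqrt{(a^*-a_1)(a^*-a_2)} .
\end{equation}
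They also proved that ground states are unique up to phases and have no vortices when $\beta$ is close to $\beta^*$. For one component, the absence of vortices near collapse is due to Guo, Luo and Yang \cite{GLY}; see \cite{LNR} for the blow-up profile and \cite{Guo} for anisotropic traps. Weak interactions are treated in \cite{GLP,AGLM}, and weak constant magnetic fields in \cite{BNV}. These arguments are perturbative. A non-perturbative tool is the magnetic rearrangement of Erd\H{o}s \cite{E}, which Wu and Zhang \cite{WZ} recently applied to the symmetry of magnetopolaron ground states. Rearrangement compares a state with a distant competitor, so it gives information on global minimizers only.

The physical question goes beyond ground states. A persistent current is a \emph{metastable} state, that is, a local minimizer protected by an energy barrier. An attractive gas in a harmonic trap is expected to store angular momentum in its center of mass and to have no thermodynamically stable vortex \cite{WGS,SU,KCR}. This expectation rests on weak coupling theory and on computations for symmetric vortices. Within the lowest Landau level, local maximizers of a related concentration problem were studied by Ramos \cite{R}. For the full equation, we know of no result that excludes local minimizers with an arbitrary arrangement of vortices at general coupling and velocity. The purpose of this paper is to exclude them in the whole range of parameters.

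\subsection{Main results}

For $1<p\le3$ and $\nu>0$, let $Q_\nu$ be the positive radial least action solution of
\begin{equation}\label{eqQ}
-\Delta Q+|x|^2Q=(2-\nu)Q+Q^p\quad\text{in }\R^2 ;
\end{equation}
see Lemma \ref{branch}. For $p=3$, the map $\nu\mapsto\|Q_\nu\|_2^2$ is a bijection from $(0,\infty)$ onto $(0,a^*)$ by Lemma \ref{mass}. We may therefore define
\[
U_a:=a^{-1/2}Q_\nu,\quad\text{where }\|Q_\nu\|_2^2=a\in(0,a^*).
\]
This positive radial function does not depend on $\Om$. We also put
\[
g(s):=a_1s^2+2\beta s(1-s)+a_2(1-s)^2,\qquad 0\le s\le1,
\]
so that \eqref{cuboid} is equivalent to $\max g<a^*$.

\begin{thm}\label{main}
Suppose $0\le\Om\le2$ and $a_1,a_2,\beta>0$. Then the following hold.
\begin{enumerate}
\item Let $u$ be a local minimizer of $F$ on $\m$. There is a local maximum point $s\in[0,1]$ of $g$ with $g(s)<a^*$ such that
\begin{equation}\label{form}
u=\big(\sqrt s,\sqrt{1-s}\,\big)\,U_{g(s)},
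\end{equation}
up to a constant phase in each component and, if $\Om=2$, a magnetic translation. In particular, each component vanishes either identically or nowhere.
\item Under \eqref{cuboid}, the ground states are exactly the states \eqref{form} for which $g(s)=\max g$, up to the same symmetries.
\item If $\beta\ge\min\{a_1,a_2\}$, then every local minimizer is a ground state, and there is none when \eqref{cuboid} fails. If $\beta<\min\{a_1,a_2\}$, then only $s=0$ and $s=1$ can occur in \eqref{form}.
\end{enumerate}
\end{thm}

Consequently, vortices can be removed without crossing any energy barrier.

\begin{cor}\label{conn}
Suppose $0\le\Om<2$, $\beta\ge\min\{a_1,a_2\}$ and \eqref{cuboid} holds. Then $\{u\in\m:F(u)<c\}$ is path connected for every $c\in\R$.
\end{cor}

We derive Theorem \ref{main} from a statement that involves only the second variation. Identify $\C^k$ with $\R^{2k}$, with inner product $\la\zeta,\eta\ra:=\operatorname{Re}\sum_j\bar\zeta_j\eta_j$. Assume
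\begin{equation}\label{N}
0\le N\in C^2(\C^k),\qquad N(\lambda\zeta)=|\lambda|^{p+1}N(\zeta)\ \text{ for }\lambda\in\C,\qquad 1<p\le3 .
\end{equation}
With $f:=\nabla N$, consider
\begin{equation}\label{eq}
Hu=\mu u+f(u),\qquad u\in\h\setminus\{0\}.
\end{equation}
The second variation at a solution $u$ is the quadratic form
\[
\B(v):=\int\big\la(H-\mu)v-f'(u)v,\,v\big\ra\,dx,\qquad v\in\h,
\]
and $\B(\cdot,\cdot)$ denotes its bilinear form. We call $u$ \emph{stable} if $\B(v)\ge0$ whenever $\int\la u,v\ra dx=0$. This is the second order condition for a local minimum at fixed mass. The \emph{Morse index} of $u$ is the maximal dimension of a real subspace on which $\B$ is negative definite.

\begin{thm}\label{gen}
Suppose $0\le\Om\le2$, $\mu<2$ and $N$ satisfies \eqref{N}. Let $u$ solve \eqref{eq}.
\begin{enumerate}
\item If $\Om<2$ and $u$ is stable, then $u=c\,Q_{2-\mu}$ for some $c\in\C^k$ with $f(c)=c$.
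\item If $\Om=2$ and $u$ is stable or has Morse index one, then the same holds after a magnetic translation.
\end{enumerate}
\end{thm}

We add three comments. First, the hypothesis $\mu<2$ is automatic for \eqref{sys}, as shown in Section 4. It is also automatic for $k=1$ and $f(u)=|u|^{p-1}u$, because otherwise $\B$ is negative definite on the real plane $\C e^{-|x|^2/2}$. By scaling and complex conjugation, Theorem \ref{gen} (2) thus covers the magnetic Schr\"odinger equation of Esteban and Lions \cite{EL} in $\R^2$, for every nonzero constant field and $1<p\le3$: its solutions of Morse index one are unique and radial up to phases and magnetic translations.

Second, Theorem \ref{main} (2) removes the restriction $\beta\nearrow\beta^*$ from \cite[Theorem 1.3 (1)]{GGLL}.

Third, stability here is energetic, not dynamical, and the constraint is the total mass, as in \cite{GGLL}. We do not treat separately prescribed masses, anisotropic traps, $p>3$ or three dimensions.

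\subsection{Proof strategy of Theorem \ref{gen}}

We describe the argument in three steps.

In the first step, we write $u=Q\vp$, where $Q$ is a radial solution of \eqref{eqQ}, and test $\B$ with the functions $Q\,\partial_j\vp$. Differentiating the equation for $\vp$ and using a Pohozaev identity, we find that all nonlinear terms cancel:
\begin{equation}\label{idea}
\B(Q\,\partial_1\vp)+\B(Q\,\partial_2\vp)=-\int Q^2\,\PP\,dx .
\end{equation}
Here $\PP$ is an explicit quadratic form in $\nabla\vp$ whose coefficients depend only on $Q$ and $\Om$. Zeros of $u$ cause no difficulty, since we never divide by $u$.

In the second step, we prove that $\PP$ is positive definite for all $\nu>0$ and $\Om\le2$. This is delicate, because $\PP$ degenerates on holomorphic functions when $\Om=2$ and $\nu\to0$. It follows from a bound on the Hessian of $\log Q$, given in Theorem \ref{est}.

In the third step, we translate $u$ so that both test functions are orthogonal to it. If $\Om<2$, the translation is not a symmetry and adds an error term to \eqref{idea}. Stability bounds the variance of $|u|^2$, and this allows us to absorb the error. Then $\nabla\vp=0$.

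Several ingredients have classical models. Differentiating a weighted equation is the Bochner method \cite{BE}. A Pohozaev identity for a quotient of solutions was used by Mironescu \cite{M}. The choice of a center by Brouwer's theorem goes back to Weinberger \cite{Wb}; see also \cite{AB}. The recent preprint \cite{GL} on the Ginzburg--Landau equation also expresses a second variation through a reference solution and its translation fields.

The paper is arranged as follows. Section 2 studies the radial solutions and proves the positivity of $\PP$. Theorem \ref{gen} is proved in Section 3, and Theorem \ref{main} and Corollary \ref{conn} in Section 4. The Appendix contains the identity \eqref{idea} and the decay of solutions.

\section{Refined Estimates of Radial Solutions}

Throughout, $b:=\frac{p-1}2\in(0,1]$. Let $Q\in\h$ be a positive, radially nonincreasing solution of \eqref{eqQ} with $\nu>0$. It is smooth, and it is rapidly decreasing by Lemma \ref{decay}. We regard radial functions as functions of $t=|x|^2$, and primes on them denote $d/dt$. Define $h$, $W$, $y$ and $z$ by
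\begin{equation}\label{defy}
h:=\log Q,\qquad W:=Q^{2b},\qquad \nabla h=-(1+y)\,x,\qquad z:=-y' .
\end{equation}
Thus $y$ is smooth on $[0,\infty)$ and measures the deviation of $Q$ from the Gaussian. We have
\begin{equation}\label{QW}
(Q^2)'=-(1+y)Q^2,\qquad W'=-b(1+y)W .
\end{equation}
The main result of this section is the following.

\begin{thm}\label{est}
For all $t\ge0$,
\[
y>0,\qquad ty\le\frac\nu2,\qquad 0\le z\le\frac b2\,y(1+y),\qquad tz\le y-\frac{y^2}{4(1+y)} .
\]
\end{thm}

\subsection{Proof of Theorem \ref{est}}

\noindent\textbf{Step 1. Bounds on $y$.}
Put $\psi:=e^{t/2}Q$, so that $\psi'=-y\psi/2$, and put $\Psi:=te^{-t}y\psi$. Equation \eqref{eqQ} reads
\[
2\Psi'=e^{-t}(W-\nu)\psi .
\]
The function $\Psi$ vanishes at $0$ and at $\infty$. The function $W-\nu$ is nonincreasing and is negative for large $t$. Hence $W(0)>\nu$ and $\Psi>0$ on $(0,\infty)$. Since $2y(0)=W(0)-\nu$, we get $y>0$ on $[0,\infty)$. So $\psi$ is decreasing, and
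\[
2\Psi(t)=\int_t^\infty e^{-s}(\nu-W)\psi\,ds\le\nu e^{-t}\psi(t).
\]
This gives $ty\le\nu/2$.

\medskip
\noindent\textbf{Step 2. Two identities.}
Let $D:=(ty)'=y-tz$. In terms of $y$, equation \eqref{eqQ} is
\[
2D=ty(2+y)+W-\nu ,
\]
so $D$ and $tz$ are bounded. With $Z:=b(1+y)W>0$, differentiation gives
\begin{equation}\label{Dprime}
2D'=2(1+y)D-y^2-Z .
\end{equation}
Since $D'=-2z-tz'$, this is equivalent to
\begin{equation}\label{zeq}
2tz'+4z-2t(1+y)z=Z-y(2+y).
\end{equation}
In particular $y$, $y'$ and $y''$ are bounded. By \eqref{QW} and \eqref{Dprime},
\[
2(Q^2D)'=-Q^2y^2+\frac b{1+b}(Q^2W)'.
\]
Integrating over $(t,\infty)$, we obtain
\begin{equation}\label{Dformula}
2(y-tz)=\frac b{1+b}W+\frac1{Q^2}\int_t^\infty Q^2y^2\,ds>0 .
\end{equation}

\medskip
\noindent\textbf{Step 3. We have $z\ge0$.}
By \eqref{zeq},
\[
2(t^2Q^2z)'=tQ^2(1+y)\Big[bW-\frac{y(2+y)}{1+y}\Big].
\]
Suppose $z<0$ on a maximal interval $(t_1,t_2)\subset(0,\infty)$. There $y$ increases, so the bracket decreases. On the other hand, $t^2Q^2z$ is negative in this interval and tends to zero at both ends. Its derivative is therefore negative at some point and positive at a later point, a contradiction.

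\medskip
\noindent\textbf{Step 4. Upper bounds on $z$.}
Let
\[
K:=\sup_{t\ge0}\frac z{y(1+y)},\qquad \sigma:=1+2K .
\]
Since $y$ is not constant, $K>0$. By \eqref{Dformula} the quotient is less than $1/t$, so $K$ is attained at some $t_0\ge0$. The function $G:=y^2/(1+y)$ satisfies
\[
-\frac{G'}G=\frac{z(2+y)}{y(1+y)}\le2K(1+y).
\]
Thus $G\,Q^{-4K}$ is nondecreasing, and
\[
\frac1{Q^2}\int_t^\infty Q^2y^2\,ds=-\frac1{Q^2}\int_t^\infty G\,(Q^2)'\,ds\ge\frac G\sigma .
\]
Inserting this in \eqref{Dformula} and multiplying by $\sigma(1+y)$, we get
\begin{equation}\label{key}
\frac\sigma{1+b}\,Z\le2\sigma(1+y)(y-tz)-y^2\qquad\text{for all }t\ge0 .
\end{equation}
At $t_0$ we have $z=Ky(1+y)$ and $tz'=-K(1+2y)\,tz$; the latter also holds if $t_0=0$. Substituting both in \eqref{zeq} gives
\[
Z=2\sigma(1+y)(y-tz)-y^2+2Ktz\qquad\text{at }t=t_0 .
\]
Together with \eqref{key}, this yields $\frac\sigma{1+b}Z\le Z$ at $t_0$. Hence $K\le b/2$. Finally $\sigma\le2$, and \eqref{key} gives $y-tz\ge y^2/(4(1+y))$. \qed

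\subsection{A pointwise inequality}

Set
\[
T:=b\,t(1+y),\qquad\theta:=\frac y{1+y}\in(0,1).
\]
For $\xi,\eta\in\C^k$, define
\begin{equation}\label{P}
\begin{split}
\PP(\xi,\eta):={}&2(1+y)(1+T)\big(|\xi|^2+|\eta|^2\big)-2(2+b)\,tz\,|\xi|^2\\
&+2b\,tz\,|\eta|^2-2\Om(1+T)\la i\xi,\eta\ra .
\end{split}
\end{equation}
This form will be evaluated on the radial and tangential derivatives $\vp_r:=|x|^{-1}x\cdot\nabla\vp$ and $\vp_\tau:=|x|^{-1}x^\perp\cdot\nabla\vp$.

\begin{lem}\label{pos}
For $0\le\Om\le2$, $t\ge0$ and $(\xi,\eta)\ne(0,0)$,
\[
\PP(\xi,\eta)>\frac\kappa3\,T(1+y)|\xi|^2+\max\Big\{\kappa,\frac94\theta^4\Big\}\big(|\xi|^2+|\eta|^2\big).
\]
\end{lem}

\noindent\textbf{Proof.}
The numbers $2-\kappa-\theta$ and $2+y-\kappa$ are positive, and their product is
\[
(4+y\theta)(1-\kappa)+\kappa^2\ge4(1-\kappa)=\Om^2 .
\]
Therefore $2\Om|\xi||\eta|\le(2-\kappa-\theta)|\xi|^2+(2+y-\kappa)|\eta|^2$. With $S:=2y(1+T)-6tz$, it follows from $z\ge0$ and $b\le1$ that
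\[
\PP(\xi,\eta)\ge\big[S+(1+T)(\kappa+\theta)\big]|\xi|^2+(1+T)(\kappa+y)|\eta|^2 .
\]
Since $\theta^4/y=\theta^3(1-\theta)\le\frac{27}{256}<\frac19$, we have
\begin{equation}\label{th4}
\tfrac94\theta^4<\tfrac14y .
\end{equation}
This settles the coefficient of $|\eta|^2$. It remains to show that
\[
\mathcal R:=S+(1+T)(\kappa+\theta)-\tfrac\kappa3T(1+y)>\max\{\kappa,\tfrac94\theta^4\}.
\]
Theorem \ref{est} gives $tz\le\frac12Ty$ and $tz\le y-\frac14y\theta$.

If $T\le1$, the first bound gives $S\ge y$. Hence $\mathcal R\ge\kappa+\frac23y$, which suffices by \eqref{th4}.

If $T\ge1$, we combine the two bounds with weights $\frac59$ and $\frac49$ to get $S\ge\frac13Ty-\frac23\theta$. Hence
\[
\mathcal R\ge\tfrac{1-\kappa}3\,y+\tfrac43\theta+\tfrac53\kappa\ge(1-\kappa)\tfrac y3+\kappa\big(\tfrac53+\tfrac43\theta\big).
\]
The middle expression exceeds $\kappa$. The last one is a convex combination of two numbers that both exceed $\frac94\theta^4$. \qed

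\subsection{The branch of least action solutions}

For $\nu>0$, consider the infimum over real functions
\[
I(\nu):=\inf_{\phi\ne0}\ \|\phi\|_{p+1}^{-2}\int\big[|\nabla\phi|^2+(|x|^2-2+\nu)\phi^2\big]dx>0 .
\]
In this subsection $\h$ is the real space with $k=1$ and $\Om=0$. It embeds compactly in $L^q$ for $2\le q<\infty$. By Schwarz symmetrization and the maximum principle, $I(\nu)$ is attained by a positive, radially nonincreasing function. A multiple $Q$ of it solves \eqref{eqQ}, and $\|Q\|_{p+1}^{p-1}=I(\nu)$. Minimality implies that the linearized operator satisfies
\begin{equation}\label{L}
L:=-\Delta+|x|^2-2+\nu-pQ^{p-1}\ge0\quad\text{on }\Big\{\phi\in\h:\int Q^p\phi\,dx=0\Big\}.
\end{equation}
Uniqueness of positive radial solutions of \eqref{eqQ} is known \cite{HO}. The facts that we need follow quickly from Lemma \ref{pos}.

\begin{lem}\label{branch}
The function $Q=:Q_\nu$ above is unique, and $\nu\mapsto Q_\nu\in\h$ is of class $C^1$.
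\end{lem}

\noindent\textbf{Proof.}
Let $Q$ and $\widetilde Q$ be two such functions. Apply Lemma \ref{ident} to $\vp=\widetilde Q/Q$, with $\Om=0$, $\ell=0$ and $\Phi(\vp)=|\vp|^{p-1}\vp-\vp$. The functions $Q\,\partial_j\vp$ are odd. Hence the left side of \eqref{id} is nonnegative, by \eqref{L} for $\widetilde Q$. Lemma \ref{pos} shows that $\vp$ is constant, and so $\widetilde Q=Q$.

If $\phi\in\ker L$ is radial, the same argument applies to $\vp=\phi/Q$ with $\Phi(\vp)=(p-1)\vp$. So $\phi$ is a multiple of $Q$. Since $LQ=-(p-1)Q^p$, we get $\phi=0$.

By compactness and uniqueness, $Q_\nu$ depends continuously on $\nu$. As $L$ is invertible on radial functions, the implicit function theorem shows that this dependence is $C^1$. \qed

\section{Classification of Stable Solutions}

This section proves Theorem \ref{gen}. Let $u$ solve \eqref{eq} with $\nu:=2-\mu>0$, and let $M:=\int|u|^2dx$. By Lemma \ref{decay}, $u$ is rapidly decreasing. Homogeneity gives
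\begin{equation}\label{hom}
\la f(u),u\ra=(p+1)N(u),\qquad f'(u)u=pf(u).
\end{equation}
For $x_0\in\R^2$, the function $\tilde u:=\tau_{x_0}u$ solves
\begin{equation}\label{shift}
H\tilde u+\ell\tilde u=(2-\tilde\nu)\tilde u+f(\tilde u),\qquad
\ell(x):=2\kappa\,x_0\cdot(x+x_0),\quad\tilde\nu:=\nu-\kappa|x_0|^2 .
\end{equation}
Moreover,
\begin{equation}\label{Bshift}
\widetilde\B(v):=\int\big\la(H+\ell-2+\tilde\nu)v-f'(\tilde u)v,\,v\big\ra\,dx=\B(\tau_{-x_0}v).
\end{equation}

\subsection{Choice of the center}

We first show that stability limits the width of the condensate.

\begin{lem}\label{var}
Suppose $\kappa>0$ and $u$ is stable. Then for every unit vector $e\in\R^2$,
\[
\int x\,|u|^2dx=0,\qquad\int(e\cdot x)^2|u|^2dx\le\frac M{2\sqrt\kappa}.
\]
\end{lem}

\noindent\textbf{Proof.}
The function $u$ is a critical point of $\int[\la(H-\mu)v,v\ra-2N(v)]dx$. Replacing $u$ by $\tau_{se}u$ changes this functional by $\kappa\int(s^2-2s\,e\cdot x)|u|^2dx$. Differentiation at $s=0$ proves the first claim.

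Let $v_1:=\frac d{ds}\tau_{se}u\big|_{s=0}$ and $v_2:=(e\cdot x)u$. Since $\la u,v_1\ra=\frac12e\cdot\nabla|u|^2$, both functions are orthogonal to $u$. Differentiating \eqref{shift} at $x_0=0$ gives
\[
(H-\mu)v_1-f'(u)v_1=-2\kappa v_2 .
\]
Consequently
\[
\B(v_1)=\kappa M,\qquad\B(v_1,v_2)=-2\kappa\int(e\cdot x)^2|u|^2dx .
\]
By \eqref{eq}, \eqref{hom} and integration by parts,
\[
\B(v_2)=M-(p^2-1)\int(e\cdot x)^2N(u)\,dx\le M .
\]
The form $\B$ is nonnegative on the span of $v_1$ and $v_2$. So $\B(v_1,v_2)^2\le\B(v_1)\B(v_2)$, which is the second claim. \qed

\begin{lem}\label{center}
Suppose $\kappa>0$ and $u$ is stable. There is $x_0\in\R^2$ such that $\tilde\nu>0$ and, with $h=\log Q_{\tilde\nu}$,
\begin{equation}\label{cent}
\int|\tilde u|^2\,\nabla h\,dx=0 .
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Let $y_{\tilde\nu}$ be the function \eqref{defy} associated with $Q_{\tilde\nu}$, and let $y_0:=0$. On the closed disc $\kappa|x_0|^2\le\nu$, define
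\[
\Gamma(x_0):=\int|u(x+x_0)|^2\big(1+y_{\tilde\nu}(|x|^2)\big)\,x\,dx,\qquad\tilde\nu=\nu-\kappa|x_0|^2 .
\]
By Lemma \ref{branch} and elliptic estimates, $y_{\tilde\nu}(|x|^2)x$ is continuous in $\tilde\nu>0$. By Theorem \ref{est}, its modulus is at most $\tilde\nu/(2|x|)$. Dominated convergence shows that $\Gamma$ is continuous on the closed disc. On the boundary, Lemma \ref{var} gives $\Gamma(x_0)=-Mx_0$. By Brouwer's theorem, $\Gamma$ vanishes at an interior point. \qed

\subsection{Proof of Theorem \ref{gen}}

For any $x_0$ with $\tilde\nu>0$, put $Q:=Q_{\tilde\nu}$ and
\[
\vp:=\tilde u/Q,\qquad v_j:=Q\,\partial_j\vp=\partial_j\tilde u-\tilde u\,\partial_jh\in\h,\quad j=1,2 .
\]
We have $f(\tilde u)=QWf(\vp)$ and $f'(\tilde u)=Wf'(\vp)$. By \eqref{shift} and \eqref{conj}, $\vp$ solves \eqref{eqphi} with $\Phi(\vp)=f(\vp)-\vp$. Thus Lemma \ref{ident} gives
\begin{equation}\label{master}
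\widetilde\B(v_1)+\widetilde\B(v_2)=-\int Q^2\,\PP(\vp_r,\vp_\tau)\,dx+\int Q^2\big\la\vp,(2b\,\ell\,\nabla h-\nabla\ell)\cdot\nabla\vp\big\ra\,dx .
\end{equation}
Note also that
\begin{equation}\label{orth}
\int\la\tilde u,v_j\ra\,dx=\int Q^2\la\vp,\partial_j\vp\ra\,dx=-\int|\tilde u|^2\partial_jh\,dx .
\end{equation}

\medskip
\noindent\emph{Case 1: $\Om=2$.}
Here $\kappa=0$, $\ell=0$ and $\tilde\nu=\nu$. Let $\rho:=|u|^2$ if $u$ is stable, and $\rho:=N(u)$ if $u$ has Morse index one. In both cases $\rho\ge0$ and $\rho\not\equiv0$, because $(p+1)\int N(u)dx\ge\nu M$. Since $h\to-\infty$ at infinity, the function $x_0\mapsto\int\rho(x)h(x-x_0)dx$ attains its maximum. At a maximum point,
\[
\int\rho(x+x_0)\nabla h(x)\,dx=0 .
\]
If $u$ is stable, then \eqref{orth} and \eqref{Bshift} give $\widetilde\B(v_j)\ge0$. If $u$ has Morse index one, then \eqref{hom} gives $\widetilde\B(\tilde u)<0$ and
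\[
\widetilde\B(\tilde u,v_j)=-(p-1)\int\la f(\tilde u),v_j\ra\,dx=(p^2-1)\int N(\tilde u)\,\partial_jh\,dx=0 ,
\]
so again $\widetilde\B(v_j)\ge0$. By \eqref{master} and Lemma \ref{pos}, $\vp$ is a constant $c$. Equation \eqref{eqphi} then gives $f(c)=c$.

\medskip
\noindent\emph{Case 2: $\Om<2$.}
Take $x_0$ from Lemma \ref{center}. By \eqref{cent} and \eqref{orth},
\begin{equation}\label{zero}
\int Q^2\la\vp,\nabla\vp\ra\,dx=0,
\end{equation}
and $\widetilde\B(v_j)\ge0$ by stability. Since $\nabla\ell$ is constant, its contribution to \eqref{master} vanishes by \eqref{zero}. Using $b|\nabla h|^2=T(1+y)$, Young's inequality and $b\le1$, we obtain
\begin{equation}\label{young}
\begin{split}
\int Q^2\,\PP(\vp_r,\vp_\tau)\,dx&\le2b\int|\ell\tilde u|\;Q\,|\nabla h|\,|\vp_r|\,dx\\
&\le\frac\kappa3\int Q^2\,T(1+y)|\vp_r|^2dx+\frac3\kappa\int\ell^2|\tilde u|^2dx .
\end{split}
\end{equation}
Lemma \ref{var} bounds the last term:
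\begin{equation}\label{ell}
\frac3\kappa\int\ell^2|\tilde u|^2dx=12\kappa\int(x_0\cdot x)^2|u|^2dx\le6\sqrt\kappa\,M|x_0|^2 .
\end{equation}

We next bound $x_0$ in terms of $\nabla\vp$. Lemma \ref{var} gives $\int x|\tilde u|^2dx=-Mx_0$. Together with \eqref{cent}, this yields
\begin{equation}\label{x0}
Mx_0=\int y\,x\,Q^2|\vp|^2dx .
\end{equation}
Define
\[
\bar\theta(t):=\frac1{Q^2}\int_t^\infty Q^2y\,ds=-\frac1{Q^2}\int_t^\infty\theta\,(Q^2)'\,ds .
\]
Since $\theta$ is nonincreasing, $0<\bar\theta\le\theta$. Also $\nabla(\bar\theta Q^2)=-2y\,x\,Q^2$. Integrating by parts in \eqref{x0} and using \eqref{zero}, we find that for every $\lambda\in\R$,
\[
Mx_0=\int(\bar\theta-\lambda)\,Q^2\la\vp,\nabla\vp\ra\,dx .
\]
Hence, by the Cauchy--Schwarz inequality,
\[
M|x_0|^2\le\int(\bar\theta-\lambda)^2Q^2|\nabla\vp|^2dx .
\]
Choose $\lambda=q/\sqrt6$ with $q:=\kappa^{1/4}$. Since $-q^2\le q(\sqrt6\,\bar\theta-q)\le\frac32\bar\theta^2$, we have
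\[
6\sqrt\kappa\,(\bar\theta-\lambda)^2=\big[q(\sqrt6\,\bar\theta-q)\big]^2\le\max\Big\{\kappa,\frac94\theta^4\Big\}.
\]
Combining these estimates with \eqref{young} and \eqref{ell}, we arrive at
\[
\int Q^2\,\PP(\vp_r,\vp_\tau)\,dx\le\int Q^2\Big[\frac\kappa3T(1+y)|\vp_r|^2+\max\Big\{\kappa,\frac94\theta^4\Big\}|\nabla\vp|^2\Big]dx .
\]
By Lemma \ref{pos}, $\vp$ is a constant $c$. Then \eqref{x0} gives $x_0=0$, so $\ell=0$ and $\tilde\nu=\nu$. Thus $u=c\,Q_\nu$, and \eqref{eqphi} gives $f(c)=c$. \qed

\section{Nonexistence of Metastable Vortices}

We now return to \eqref{sys}, so that $k=2$, $p=3$ and
\[
N(\zeta)=\tfrac14\big(a_1|\zeta_1|^4+a_2|\zeta_2|^4+2\beta|\zeta_1|^2|\zeta_2|^2\big).
\]
To pass from the chemical potential to the mass, we need the following lemma. This monotonicity is the subject of the recent preprint \cite{MM}; we include a short proof for completeness.

\begin{lem}\label{mass}
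For $p=3$, the function $M(\nu):=\|Q_\nu\|_2^2$ is an increasing bijection from $(0,\infty)$ onto $(0,a^*)$.
\end{lem}

\noindent\textbf{Proof.}
Let $Q=Q_\nu$ and $\dot Q:=\partial_\nu Q_\nu$. With $L$ as in \eqref{L},
\[
L\dot Q=-Q,\qquad LQ=-2Q^3,\qquad L(Q+x\cdot\nabla Q)=2(2-\nu)Q-4|x|^2Q .
\]
Pair the last two identities with $\dot Q$. Since $\int Q(Q+x\cdot\nabla Q)dx=0$, we get
\begin{equation}\label{mom}
\int Q^3\dot Q\,dx=\frac M2,\qquad2\int|x|^2Q\dot Q\,dx=(2-\nu)\int Q\dot Q\,dx .
\end{equation}
In particular $\dot Q$ is positive somewhere. The restriction of $\dot Q$ to any component of $\{\dot Q>0\}$ is a negative direction for $L$. By \eqref{L} there is only one such component. It is an interval in the variable $t$, with endpoints $0\le t_1<t_2\le\infty$.

By \eqref{QW} and $z\ge0$, the function $Q^2$ is decreasing and convex in $t$. Let $\Lambda(t)$ be the affine function that agrees with $Q^2$ at $t_1$ and $t_2$, or the constant $Q^2(t_1)$ if $t_2=\infty$. Then $(Q^2-\Lambda)\dot Q\le0$ everywhere. If $M'(\nu)=2\int Q\dot Q\,dx$ were zero, \eqref{mom} would give
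\[
0\ge\int(Q^2-\Lambda)Q\dot Q\,dx=\frac M2,
\]
which is impossible. Hence $M$ is strictly monotone.

Testing $I(\nu)$ with the Gaussian gives $\nu M\le\|Q\|_4^4=I(\nu)^2\le C\nu^2$. So $M\to0$ as $\nu\to0$, and $M$ is increasing. Finally, recall the sharp inequality \cite{W}
\begin{equation}\label{GN}
\|\phi\|_4^4\le\frac2{a^*}\|\nabla\phi\|_2^2\,\|\phi\|_2^2,\qquad\phi\in H^1(\R^2),
\end{equation}
which is an equality for $w$, with $\|\nabla w\|_2=\|w\|_2$. After the scaling $x\mapsto\sqrt\nu\,x$, it shows that $I(\nu)^2/\nu\to2a^*$ as $\nu\to\infty$. By \eqref{mom}, the derivative of $I(\nu)^2=\|Q_\nu\|_4^4$ is $2M(\nu)$. Therefore $M(\nu)\to a^*$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
\textbf{1.} The functional $F$ is of class $C^2$ on $\h$. So a local minimizer $u$ solves \eqref{eq} for some $\mu$ and is stable.

We claim that $\mu<2$. We may assume $u_1\not\equiv0$. Choose $\zeta\in\C\setminus\{0\}$ so that $v:=(\zeta e^{-|x|^2/2},0)$ satisfies $\int\la u,v\ra dx=0$. Then
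\[
0\le\B(v)\le(2-\mu)\int|v|^2dx-a_1\int|u_1|^2|v|^2dx ,
\]
which proves the claim.

By Theorem \ref{gen}, after a magnetic translation if $\Om=2$, we have $u=c\,Q_\nu$ with $f(c)=c$. Put $s:=|c_1|^2/|c|^2$. By \eqref{hom}, $|c|^2=4N(c)=g(s)|c|^4$. The constraint $|c|^2M(\nu)=1$ then gives $M(\nu)=g(s)$. Lemma \ref{mass} yields $a:=g(s)<a^*$ and \eqref{form}. For every unit vector $e\in\C^2$,
\begin{equation}\label{Fe}
F(eU_a)=\int\big(|\nabla U_a|^2+|x|^2U_a^2\big)dx-\frac12\,g(|e_1|^2)\int U_a^4\,dx .
\end{equation}
Hence $s$ is a local maximum point of $g$.

\textbf{2.} By part 1 and \eqref{Fe}, a ground state has the form \eqref{form} with $g(s)=\max g$. All states of this form have the same energy $e_0$, which does not depend on $\Om$. For $0<\Om<2$ a ground state exists by \cite[Theorem 1.1]{GGLL}, so $F\ge e_0$ on $\m$. For $\Om=0$ and $\Om=2$, this inequality follows by passing to the limit on $C_c^\infty\cap\m$, which is dense in $\m$.

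\textbf{3.} Assume $a_2\le a_1$. The derivative of $g$ is affine, with $g'(0)=2(\beta-a_2)$ and $g'(1)=2(a_1-\beta)$. If $\beta>a_1$, then $g$ is strictly concave. If $a_2\le\beta\le a_1$, then $g$ is strictly increasing or constant. In these cases every local maximum of $g$ is global, and the assertion follows from parts 1 and 2. If $\beta<a_2$, then $g$ is strictly convex, so $s\in\{0,1\}$. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{conn}.}
Let $\mathcal U$ be a path component of $\{u\in\m:F(u)<c\}$. It is open in $\m$. Let $u_n\in\mathcal U$ satisfy $F(u_n)\to\inf_{\mathcal U}F<c$. By \eqref{GN} and the diamagnetic inequality,
\[
F(u)\ge\Big(1-\frac{\max g}{a^*}\Big)\int|(\nabla-iA)u|^2dx+\kappa\int|x|^2|u|^2dx\qquad\text{on }\m .
\]
So a subsequence converges to some $u\in\m$, weakly in $\h$ and strongly in $L^2\cap L^4$, and $F(u)\le\inf_{\mathcal U}F$. The quadratic part of $F$ is convex. Hence, along the segment from $u_n$ to $u$, normalized in $L^2$, the energy is at most $\max\{F(u_n),F(u)\}+o(1)$. This is less than $c$ for large $n$, so $u\in\mathcal U$.

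Thus $u$ is a local minimizer, and it is a ground state by Theorem \ref{main} (3). The maximum points of $g$ form either a single point or all of $[0,1]$. By Theorem \ref{main} (2), the ground states form a path connected set. Hence there is only one component. \qed

\appendix
\section{Appendix}

We call $u$ \emph{rapidly decreasing} if $|x|^n\partial^\alpha u\in L^2$ for all $n\ge0$ and $|\alpha|\le3$. By the Sobolev inequality, $u$ and $\nabla u$ then decay pointwise faster than any power.

\subsection{An integral identity}

Let $Q$, $h$, $W$, $y$, $z$, $T$ and $\PP$ be as in Section 2, and put
\[
\D:=-Q^{-2}\operatorname{div}(Q^2\nabla\,\cdot\,)+i\Om\,x^\perp\cdot\nabla=-\Delta-2\nabla h\cdot\nabla+i\Om\,x^\perp\cdot\nabla .
\]
Since $Q$ is radial and solves \eqref{eqQ},
\begin{equation}\label{conj}
(H-2+\nu)(Q\psi)=Q\,(\D\psi+W\psi).
\end{equation}

\begin{lem}\label{ident}
Let $\Phi:\C^k\to\C^k$ be $C^1$ in the real sense, and let $\ell$ be a real affine function on $\R^2$. Suppose that $Q\vp$ is rapidly decreasing and
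\begin{equation}\label{eqphi}
\D\vp+\ell\vp=W\,\Phi(\vp).
\end{equation}
Then
\begin{equation}\label{id}
\begin{split}
&\sum_{j=1}^2\int Q^2\big\la\big(\D+\ell-W\Phi'(\vp)\big)\partial_j\vp,\ \partial_j\vp\big\ra\,dx\\
&\qquad=-\int Q^2\,\PP(\vp_r,\vp_\tau)\,dx+\int Q^2\big\la\vp,(2b\,\ell\,\nabla h-\nabla\ell)\cdot\nabla\vp\big\ra\,dx .
\end{split}
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
The derivatives of $h$ up to order three grow at most polynomially, by Step 2 in the proof of Theorem \ref{est}. Thus $|x|^nQ\,\partial^\alpha\vp\in L^2$ for $|\alpha|\le3$, which justifies the integrations below.

Differentiate \eqref{eqphi}. We have $\partial_jW=2bW\partial_jh$, and we use \eqref{eqphi} again to eliminate $W\Phi(\vp)$. This gives
\begin{equation}\label{diff}
\begin{split}
\big(\D+\ell-W\Phi'(\vp)\big)\partial_j\vp={}&2\,\nabla(\partial_jh)\cdot\nabla\vp-i\Om\,(\partial_jx^\perp)\cdot\nabla\vp\\
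&-(\partial_j\ell)\,\vp+2b\,(\partial_jh)\,(\D\vp+\ell\vp).
\end{split}
\end{equation}
Write
\[
J:=\la i\partial_1\vp,\partial_2\vp\ra=\la i\vp_r,\vp_\tau\ra,\qquad
E:=\sum_{j,m}\partial_j\partial_mh\,\la\partial_j\vp,\partial_m\vp\ra .
\]
Pair \eqref{diff} with $Q^2\partial_j\vp$, sum over $j$ and integrate. Since $\partial_1x^\perp=(0,1)$ and $\partial_2x^\perp=(-1,0)$, the first two terms on the right contribute $\int Q^2(2E+2\Om J)dx$. The terms containing $\ell$ give the last integral in \eqref{id}. What remains is $2b\int Q^2\la\D\vp,\nabla h\cdot\nabla\vp\ra dx$.

Two integrations by parts give
\[
-\int\big\la\operatorname{div}(Q^2\nabla\vp),\nabla h\cdot\nabla\vp\big\ra dx=\int Q^2\Big[E-\frac12\big(\Delta h+2|\nabla h|^2\big)|\nabla\vp|^2\Big]dx .
\]
Also, by \eqref{defy},
\[
\la i\Om\,x^\perp\cdot\nabla\vp,\nabla h\cdot\nabla\vp\ra=-\Om\,t(1+y)\la i\vp_\tau,\vp_r\ra=\Om\,t(1+y)J .
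\]
Altogether, the terms without $\ell$ equal
\[
\int Q^2\Big[2(1+b)E-b\big(\Delta h+2|\nabla h|^2\big)|\nabla\vp|^2+2\Om(1+T)J\Big]dx .
\]
Finally, \eqref{defy} gives
\[
E=-(1+y)|\nabla\vp|^2+2tz|\vp_r|^2,\qquad\Delta h=-2(1+y)+2tz,\qquad b|\nabla h|^2=T(1+y).
\]
So the bracket equals $-\PP(\vp_r,\vp_\tau)$. \qed

\subsection{Decay of solutions}

\begin{lem}\label{decay}
Every solution of \eqref{eq} with $\mu<2$ is rapidly decreasing. So is every element of $\ker L$ in $\h$, where $L$ is as in \eqref{L}.
\end{lem}

\noindent\textbf{Proof.}
By the diamagnetic inequality, $u\in L^q$ for $2\le q<\infty$. Kato's inequality gives $-\Delta|u|\le(\mu+C|u|^{p-1})|u|$. The local bound for subsolutions \cite[Theorem 4.1]{HL} then shows that $u$ is bounded and tends to zero at infinity.

Let $\nu=2-\mu$ and $\chi:=e^{\delta\min\{|x|,n\}}$ with $\delta^2=\nu/4$. Since $H\ge2$,
\[
\begin{split}
\nu\|\chi u\|_2^2&\le\int\la(H-\mu)(\chi u),\chi u\ra\,dx\\
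&=\int\big[\chi^2\la f(u),u\ra+|\nabla\chi|^2|u|^2\big]dx\le\frac{3\nu}4\|\chi u\|_2^2+C,
\end{split}
\]
where $C$ does not depend on $n$. Hence $e^{\delta|x|}u\in L^2$. The coefficients of $H$ are polynomials and $|\nabla(f(u))|\le C|\nabla u|$. Interior $H^2$ and $H^3$ estimates on unit discs therefore prove the first claim.

For $\ker L$, the same argument applies with $f(u)$ replaced by $pWu$. Indeed, $W$ tends to zero at infinity, and $\nabla W$ is bounded by \eqref{QW} and Theorem \ref{est}. \qed

\end{document}
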